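\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{ithm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

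\title{On Class Numbers of Real Quadratic Orders\\ of Prime Conductor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\renewcommand{\thefootnote}{}
\footnote{2020 \emph{Mathematics Subject Classification}: Primary 11R29; Secondary 11F37, 11R11.}
\footnote{\emph{Key words and phrases}: Real quadratic fields, Ray class groups, Eisenstein series.}
\renewcommand{\thefootnote}{\arabic{footnote}}
\setcounter{footnote}{0}

\begin{abstract}
Let $p \ge 5$ and $\ell \equiv \pm 1 \pmod p$ be primes. We prove that infinitely many real quadratic fields have class number prime to $p$ and a fundamental unit that is not a $p$th power modulo the primes above $\ell$. There are $\gg \sqrt X/\log X$ such fields of discriminant less than $X$, and any finite set of primes other than $\ell$ may be required to split. For $\ell \equiv 1 \pmod p$ this settles the existence problem left open by Lecouturier and Maire, who treated the case $\ell = 2p+1$. The proof detects the fields through constant terms of weight one Eisenstein series.
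\end{abstract}

\tableofcontents

\section{Introduction}

Let $p \ge 5$ and $\ell$ be primes such that $\ell \equiv \eta \pmod p$ for a sign $\eta = \pm 1$. Let $\cD(\ell,p)$ denote the set of discriminants $\Delta$ of real quadratic fields $K$ with the following properties:
\begin{itemize}
\item $\leg{\Delta}{\ell} = \eta$;
\item the class number of $K$ is prime to $p$;
\item the fundamental unit of $K$ is not a $p$th power modulo the primes above $\ell$.
\end{itemize}
Given the first property, the other two say that the order $\Z + \ell\cO_K$ has class number prime to $p$. They imply that every $p$-extension of $K$ unramified outside $\ell$ lies in $K(\mu_\ell)$ (see Lemma~\ref{l:cft}). Our main result, Theorem~\ref{t:main}, shows that $\cD(\ell,p)$ is infinite for every such pair $(\ell,p)$.

For $\eta = 1$ the set $\cD(\ell,p)$ was introduced by Lecouturier and Maire \cite{lm}. They relate it to the minus part of the ray class group of modulus $\ell$ and to the even quadratic twists of the Eisenstein quotient of $J_0(\ell)$. They prove that it has $\gg \sqrt X/\log X$ elements below $X$ \emph{provided that it is non-empty} \cite[Corollary~2]{lm}. For a given pair $(\ell,p)$ one can search for an element by computer. They also prove non-emptiness whenever $\ell = 2p+1$, by writing down a field with a suitable unit and class number less than $p$ \cite[Corollary~3]{lm}. That argument needs $\ell$ to be small in terms of $p$, and the general case was left open. We know of no earlier general result for $\eta = -1$.

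The corresponding problem without a modulus has a long history. We mention the work of Kohnen--Ono \cite{ko} and Wiles \cite{wiles} on imaginary quadratic fields, and that of Ono \cite{ono} and Byeon \cite{byeon} on real quadratic fields. In the real case one studies the product of the class number and the $p$-adic regulator, which is governed by a generalized Bernoulli number. Here the $p$-adic regulator is replaced by a discrete logarithm modulo $\ell$.

\bigskip

We now describe the contents of the paper. Let $k = \F_\ell$ if $\eta = 1$ and $k = \F_{\ell^2}$ if $\eta = -1$, and fix a surjective homomorphism $\log \colon k^* \to \F_p$. (In counting estimates, $\log X$ has its usual meaning.) In \S\ref{s:notation} we recall what we need about units and cycles of binary quadratic forms. In \S\ref{s:series} we attach a modular form of weight $3/2$ to each periodic function on binary quadratic forms. It is a sum of products of unary theta series and weight one Eisenstein series, so we can write down its expansion at other cusps.

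In \S\ref{s:coeff} we choose the periodic function and calculate the coefficients.

\begin{ithm}\label{t:series}
Let $r \in k^*$ be such that $r^2$ lies in $\F_\ell$ and has Legendre symbol $\eta$. There is a modular form of weight $3/2$, with $p$-integral rational coefficients $c_r(D)$ supported on discriminants $D \equiv r^2 \pmod \ell$, such that the following hold modulo $p$.
\begin{itemize}
\item[(1)] Let $D = \Delta n^2 \equiv r^2 \pmod\ell$, where $\Delta$ is the discriminant of a real quadratic field $K$ with class number $h$ and fundamental unit $\epsilon > 1$. Let $\pi\colon \cO_K \to k$ be the homomorphism with $\pi(\sqrt D) = r$. Then
\[
c_r(D) = 12\, h \log \pi(\epsilon) \sum_{d \mid n} \psi_\Delta(d), \qquad
\psi_\Delta(d) = d \prod_{u \mid d}\left(1 - \leg{\Delta}{u}\frac1u\right),
\]
where $u$ runs over primes.
\item[(2)] If $\eta = 1$, the integer $n$ is $1$ or a prime, and $n \equiv r \pmod \ell$, then
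\[ c_r(n^2) = 6(n-1)\log n. \]
\end{itemize}
\end{ithm}

The main point is to show that some coefficient of non-square index is nonzero, without knowing which one. We do this in \S\ref{s:nonvanishing}. We restrict the series to congruence classes that contain no squares, move to another cusp, and find there a coefficient that can be evaluated in closed form. For $\eta = 1$ it is a multiple of $(v-1)\log v$ for an auxiliary prime $v$. For $\eta = -1$ it is a sum of constant terms of Eisenstein series, and is a multiple of a Fourier coefficient of the function $b \mapsto \log(b+r)$ on $\F_\ell$. The $q$-expansion principle then supplies a first field.

In \S\ref{s:count} we pass from one field to many and obtain our main results.

\begin{ithm}\label{t:main}
Let $p \ge 5$ and $\ell \equiv \pm 1 \pmod p$ be primes, and let $\Sigma$ be a finite set of primes not containing $\ell$. Then as $X \to \infty$,
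\[
\#\left\{\Delta \in \cD(\ell,p) \colon \Delta < X,\ \leg{\Delta}{u} = 1 \text{ for all } u \in \Sigma\right\} \gg_{\ell,p,\Sigma} \frac{\sqrt X}{\log X}.
\]
\end{ithm}

The set $\Sigma$ may contain $2$ and $p$. When $\eta = 1$ we can also prescribe an inert prime.

\begin{ithm}\label{t:inert}
In Theorem~\ref{t:main} suppose that $\ell \equiv 1 \pmod p$. Let $v \notin \Sigma \cup \{2, \ell, p\}$ be a prime such that $v \not\equiv 1 \pmod p$ and $v$ is not a $p$th power modulo $\ell$. Then the same bound, with a constant depending also on $v$, holds with the additional condition $\leg{\Delta}{v} = -1$.
\end{ithm}

In particular, the hypothesis of \cite[Theorem~1]{lm}, which involves a further condition $\leg{\Delta}{Q} = -1$, holds whenever $Q$ has such a prime factor $v$. We do not obtain arbitrary inertness conditions, nor the positive density conjectured in \cite{lm}.

Several of our tools come from earlier work. Lecouturier and Maire already use a form of weight $3/2$, which they obtain from a generalized Shimura correspondence. The series of \S\ref{s:series} is an explicit version of the Shintani lift \cite{shintani}, of the kind studied by Skoruppa \cite{skoruppa}. The function $\log\frac{w+1}{w-1}$ in \S\ref{s:coeff} occurs for $\eta = 1$ in Merel's work on the Shimura subgroup \cite{merel}. The quantity $(v-1)\log v$ and the conditions on $v$ in Theorem~\ref{t:inert} are those of Mazur's winding homomorphism and good primes \cite{mazur}. The use of a second cusp to study the support of a half-integral weight form modulo $p$ goes back to Bruinier \cite{bruinier}, and the counting argument of \S\ref{s:count} is that of Kohnen and Ono \cite{ko}.

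\section{Notation on Units and Quadratic Forms}\label{s:notation}

We keep $p, \ell, \eta, k$ and $\log$ as above. Note that $\ell$ is odd and that $\log(-1) = 0$. If $\eta = -1$ then $p \nmid \ell - 1$, so $\log$ vanishes on $\F_\ell^*$. We set $\log 0 = 0$, and we write $\ee(x) = e^{2\pi i x}$.

\subsection{Ring class groups}

\begin{lemma}\label{l:cft}
Let $K$ be a real quadratic field with discriminant $\Delta$, class number $h$ and fundamental unit $\epsilon$. Suppose that $\leg{\Delta}{\ell} = \eta$, and let $\pi\colon \cO_K \to k$ be either of the two ring homomorphisms. The following are equivalent:
\begin{itemize}
\item[(1)] $\Delta \in \cD(\ell,p)$;
\item[(2)] $h \log\pi(\epsilon) \neq 0$ in $\F_p$;
\item[(3)] $p \nmid \#\Pic(\Z + \ell\cO_K)$.
\end{itemize}
When they hold, the maximal pro-$p$ extension of $K$ unramified outside $\ell$ lies in $K(\mu_\ell)$.
\end{lemma}

\begin{proof}
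The two homomorphisms $\pi$ are surjective and conjugate, and $\epsilon$ has norm $\pm 1$. This gives the equivalence of (1) and (2).

Decompose $(\cO_K/\ell)^* \otimes \Z_p = U^+ \oplus U^-$ under conjugation. Then $U^+ = \F_\ell^* \otimes \Z_p$, the map $\pi$ identifies $U^-$ with the cyclic group $k^* \otimes \Z_p$, and the image of $\epsilon$ lies in $U^-$. The $p$-part of $\Pic(\Z + \ell\cO_K)$ is an extension of $\Cl(K) \otimes \Z_p$ by $U^-/\langle\epsilon\rangle$. Hence (2) and (3) are equivalent. When they hold, the $p$-part of the ray class group of modulus $\ell$ is $U^+$, whose order is that of the maximal $p$-subextension of $K(\mu_\ell)/K$. The last statement follows because a pro-$p$ group with cyclic abelianization is cyclic.
\end{proof}

\subsection{Cycles of forms}\label{s:cycles}

We write $Q = [a,b,c]$ for the form $aX^2 + bXY + cY^2$ and identify $Q$ with the triple $(a,b,c)$. Put
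\[
D(Q) = b^2 - 4ac, \qquad B(Q,Q') = 2bb' - 4ac' - 4a'c,
\]
so that $B(Q,Q') = D(Q+Q') - D(Q) - D(Q')$. For $D > 0$, let $R(D)$ be the finite set of integral forms of discriminant $D$ with $a > 0 > c$. Each $Q \in R(D)$ has the positive root
\[ w(Q) = \frac{-b + \sqrt D}{2a}. \]

If $a+b+c \ne 0$, then $Q$ has a \emph{successor} in $R(D)$, and a vector $(x,y)$ with $x/y = w(Q)$ is carried to a vector representing the positive root of the successor:
\begin{equation}\label{e:succ}
\begin{aligned}
Q &\mapsto [a,\ b+2a,\ a+b+c], & (x,y) &\mapsto (x-y,\ y) && \text{if } a+b+c<0,\\
Q &\mapsto [a+b+c,\ b+2c,\ c], & (x,y) &\mapsto (x,\ y-x) && \text{if } a+b+c>0.
\end{aligned}
\end{equation}
The two cases are $w(Q) > 1$ and $w(Q) < 1$, so this is the subtractive Euclidean algorithm. A form in $R(D)$ has exactly one predecessor if $a - b + c \neq 0$, and none otherwise.

Suppose that $D = \Delta n^2$ is not a square. Let $h^+(D)$ be the number of $\SL_2(\Z)$-classes of primitive forms of discriminant $D$, and let $\epsilon_D > 1$ be the smallest unit of norm $1$ in the order of discriminant $D$. The successor map permutes $R(D)$. By reduction theory, each class of primitive forms contains exactly one cycle, and the product of the substitutions around this cycle generates the group of proper automorphs modulo $\pm1$. (A cycle is one period of the river of \cite[Lecture~1]{conway}.) Hence going once around a cycle of primitive forms multiplies $(x,y)$ by $\epsilon_D^{-1}$. In the notation of Theorem~\ref{t:series}, the class number formula for orders reads
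\begin{equation}\label{e:orders}
\epsilon_D^{\,h^+(D)} = \epsilon^{\,2h\psi_\Delta(n)}.
\end{equation}

\subsection{Splitting conditions}

\begin{definition}
Let $\Sigma$ be a finite set of primes not containing $\ell$, with a sign $s_u$ for each $u \in \Sigma$. The associated \emph{splitting condition} is the function $f\colon \Z \to \{0,1\}$ with $f(D) = 1$ if and only if the Kronecker symbol $\leg{D}{u}$ equals $s_u$ for all $u \in \Sigma$.
\end{definition}

The function $f$ has period $8\prod_{u \in \Sigma} u$. We have $f(Dn^2) = f(D)$ if $n$ is prime to $\Sigma$, and $f(Dn^2) = 0$ otherwise. We also write $f$ for the function $Q \mapsto f(D(Q))$ on $\Z^3$.

\section{Eisenstein series and theta series}\label{s:series}

\subsection{Definition of the series}

A \emph{test function} on $\Q^d$ is a complex valued function that is supported on a lattice and invariant under translation by a lattice. A periodic function on $\Z^d$ is viewed as a test function by extending it by zero. For a test function $g$ on $\Q$ with period $M > 0$, put
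\begin{equation}\label{e:sigma}
\sigma(g) = \frac12 \sum_{t \neq 0} \frac{\sgn(t) g(t)}{|t|^{s}}\bigg|_{s=0} = -\sum_{t \in \Q/M\Z} g(t)\, B_1(t/M).
\end{equation}
Here $B_1$ is the function of period $1$ with $B_1(0) = 0$ and $B_1(x) = x - \frac12$ for $0<x<1$. For $u \in \Q^*$, replacing $g(t)$ by $g(ut)$ multiplies $\sigma(g)$ by $\sgn(u)$.

\begin{definition}
For a test function $\phi$ on $\Q^3$ and $z$ in the upper half plane, let $\Theta(\phi)(z) = \sum_{D \ge 0} c(D,\phi)\ee(Dz)$, where
\begin{equation}\label{e:coeff}
c(D,\phi) = \sum_{\substack{b^2 - 4ac = D\\ ac<0}} \sgn(a)\phi(a,b,c) + \sum_{b^2 = D}\Big(\sigma\big(\phi(\cdot,b,0)\big) - \sigma\big(\phi(0,b,\cdot)\big)\Big).
\end{equation}
\end{definition}

The coefficient $c(D,\phi)$ depends only on the values of $\phi$ on forms of discriminant $D$. For rational $u > 0$ we have
\begin{equation}\label{e:scale}
\Theta\big(\phi(u\,\cdot)\big)(z) = \Theta(\phi)(z/u^2).
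\end{equation}

\subsection{Expansions at other cusps}

Let $v$ be an odd prime and let $\zeta = \ee(1/v)$. For a function $g$ on $\F_v^3$ put
\[
\hat g(Q') = \sum_{Q \in \F_v^3} g(Q)\, \zeta^{-B(Q,Q')}.
\]
For a function $\phi$ on $(\Z/M\Z)^3$ with $v \nmid M$, put $\phi^{(v)}(Q) = \phi(v^{-1}Q)$. We view all of these as periodic functions on $\Z^3$. The slash operator below is that of weight $3/2$, with either branch of the square root.

\begin{prop}\label{p:modular}
\begin{itemize}
\item[(1)] For every test function $\phi$, the series $\Theta(\phi)$ is a holomorphic modular form of weight $3/2$, in the sense of \cite{shimura}, on $\Gamma(N)$ for some $N$ divisible by $4$. If $\phi$ is supported on $\Z^3$, it is modular on $\Gamma_1(N)$.
\item[(2)] Let $v$, $g$, $M$ and $\phi$ be as above, and let $N'$ be a positive integer prime to $v$. There exist $\gamma \in \Gamma(N')$ and a root of unity $\xi$ such that
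\[
\big(\Theta(\phi g)|_\gamma\big)(z) = \xi\, v^{-3}\, \Theta(\phi^{(v)}\hat g)(z/v^2).
\]
\end{itemize}
\end{prop}

\begin{proof}
We first recall Hecke's Eisenstein series of weight one \cite{hecke}. For a test function $\Phi$ on $\Q^2$, the series
\[
G(\Phi)(z) = \frac{-1}{2\pi i}\sum_{(m,j) \neq (0,0)} \frac{\Phi(m,j)}{(mz+j)\,|mz+j|^{s}}\bigg|_{s=0}
\]
is a holomorphic modular form of weight one on a principal congruence subgroup. Write $\int g(j)\,dj = P^{-1}\sum_{j \in \Q/P\Z} g(j)$ for a test function $g$ of period $P$, and put $\Phi^\flat(m,n) = \int \Phi(m,j)\ee(nj)\,dj$. Hecke's Fourier expansion is
\begin{equation}\label{e:hecke}
G(\Phi)(z) = \sigma\big(\Phi^\flat(\cdot,0)\big) + \sigma\big(\Phi^\flat(0,\cdot)\big) + \sum_{mn>0}\sgn(m)\Phi^\flat(m,n)\ee(mnz).
\end{equation}
By definition $G(\Phi)(-1/z) = z\,G(\Phi_1)(z)$ with $\Phi_1(m,j) = \Phi(-j,m)$. Fourier inversion gives
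\begin{equation}\label{e:flat}
\Phi_1^\flat(m,n) = \iint \Phi^\flat(x,y)\,\ee(-xn-ym)\,dx\,dy,
\end{equation}
and shows that every test function on $\Q^2$ has the form $\Phi^\flat$.

Every test function on $\Q^3$ is therefore a finite sum of functions $\alpha(b)\Phi^\flat(2a,-2c)$. For such a function, (\ref{e:coeff}) and (\ref{e:hecke}) give
\begin{equation}\label{e:product}
\Theta(\phi) = G(\Phi) \cdot \sum_b \alpha(b)\ee(b^2z).
\end{equation}
The second factor is a theta series of weight $1/2$. If $\phi$ is supported on $\Z^3$, then $\Theta(\phi)$ is also invariant under $z \mapsto z+1$. This proves (1).

For (2), let $L = Mv\Z^3$, let $L^*$ be its dual with respect to $B$, and let $A = L^*/L$ with the quadratic form $D$ modulo $\Z$. For a function $\varphi$ on $A$ put
\[
(\cF\varphi)(y) = (\#A)^{-1/2}\sum_{x \in A}\varphi(x)\ee(-B(x,y)).
\]
By (\ref{e:flat}), (\ref{e:product}) and Poisson summation for the theta series, we have
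\[
\Theta(\varphi)(z+1) = \Theta\big(\ee(D)\varphi\big)(z), \qquad
\Theta(\varphi)(-1/z) = z\sqrt{z/i}\ \Theta(\cF\varphi)(z).
\]
Up to roots of unity, multiplication by $\ee(D)$ and the operator $\cF$ are the images of the standard generators $T$ and $S$ in the Weil representation $\rho_A$ of the metaplectic cover of $\SL_2(\Z)$. Both are symmetric matrices. Hence for every $\gamma \in \SL_2(\Z)$, the form $\Theta(\varphi)|_\gamma$ is a root of unity times $\Theta(\rho_A(\gamma)^t\varphi)$.

We use three standard properties of the Weil representation (see \cite{stromberg}). It has finite image, it is scalar on the principal congruence subgroup whose level is that of the quadratic module, and it takes orthogonal sums to tensor products. Write $A = A' \oplus A_v$, where $A_v = v^{-1}\Z_v^3/v\Z_v^3$ is the $v$-part. The level of $A_v$ is $v^2$ and that of $A'$ is prime to $v$. Choose $\gamma \in \SL_2(\Z)$ congruent to $S$ modulo $v^2$, and congruent to $1$ modulo both $N'$ and the level of $A'$. Then $\rho_A(\gamma)^t$ is a root of unity times the Fourier transform in the factor $A_v$ alone. This partial transform takes $\phi g$ to the function $y \mapsto v^{-3}\phi(y)\hat g(vy)$ supported on $v^{-1}\Z^3$. The result follows from (\ref{e:scale}).
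\end{proof}

\subsection{Reduction modulo $p$}

Fix a prime $\fp$ above $p$ in the ring of algebraic integers in $\CC$. We use it to reduce roots of unity to $\overline\F_p$.

\begin{definition}
A function $\phi\colon \Z^3 \to \overline\F_p$ is \emph{tame} if $\phi = f\phi_0$, where $f$ is a splitting condition and $\phi_0$ is periodic with period prime to $p$.
\end{definition}

The factor $f$ is constant on each line occurring in (\ref{e:coeff}). The sums (\ref{e:sigma}) on these lines may therefore be formed with a period prime to $p$, and (\ref{e:coeff}) defines a series $\Theta(\phi)$ with coefficients in $\overline\F_p$. It is the reduction of $\Theta(f\tilde\phi_0)$ for any integral lift $\tilde\phi_0$ of $\phi_0$ with the same period. The coefficients of this lift have a common denominator prime to $p$.

We use the following form of the $q$-expansion principle \cite[VII, Corollaire~3.12]{dr}. Let $F$ be a modular form of integral weight on $\Gamma(N)$ with Fourier coefficients in $\Z[\ee(1/N)]$, and let $\gamma \in \SL_2(\Z)$ be congruent to $1$ modulo the $p$-part of $N$. If $F \equiv 0 \pmod\fp$, then $F|_\gamma \equiv 0 \pmod \fp$.

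\begin{corollary}\label{c:fourier}
Let $v \neq p$ be an odd prime. Let $\phi\colon \Z^3 \to \F_p$ be tame with period prime to $v$, and let $g\colon \F_v^3 \to \F_p$. If $\Theta(\phi g) = 0$, then $\Theta(\phi^{(v)}\hat g) = 0$.
\end{corollary}

\begin{proof}
Lift $\phi$ and $g$ to integer valued functions as above. Then $F = \Theta(\phi g)^2$ has weight $3$ on some $\Gamma(N)$, and $F \equiv 0 \pmod p$. Apply Proposition~\ref{p:modular}(2) with $N'$ the $p$-part of $N$. After clearing a denominator prime to $p$, the $q$-expansion principle gives $F|_\gamma \equiv 0 \pmod\fp$. Thus the square of the power series $\Theta(\phi^{(v)}\hat g)$ vanishes over $\overline\F_p$, and so does the series itself.
\end{proof}

\section{The generating series}\label{s:coeff}

\subsection{The test function}

For $w \in \PP^1(k)$ define
\[
\mu(w) = \log(w+1) - \log(w-1) \quad (w \in k), \qquad \mu(\infty) = 0.
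\]
For a nonzero vector $(x,y) \in k^2$, at least two of the three elements $x$, $y$, $x \pm y$ are nonzero. Let $\nu^\pm(x,y) \in \F_p$ be the average of $\log$ over the nonzero ones. This makes sense because $p \ge 5$. Directly from the definition,
\begin{align}
\nu^\pm(tx,ty) &= \log t + \nu^\pm(x,y) \qquad (t \in k^*), \label{e:homog}\\
\nu^-(x,y) &= \nu^+(x-y,\ y) = \nu^+(x,\ y-x), \label{e:step}\\
3\nu^\pm(w,1) &= \log w + \log(w \pm 1) \qquad (w \in k). \label{e:affine}
\end{align}
In (\ref{e:affine}) both sides vanish when $w = 0$ or $w = \mp1$. We deduce that
\begin{equation}\label{e:munu}
\mu(x/y) = 3\big(\nu^+(x,y) - \nu^-(x,y)\big),
\end{equation}
where both sides vanish if $y=0$. In particular $\mu(1/w) = \mu(w)$ and $\mu(-w) = -\mu(w)$.

Let $r$ be as in Theorem~\ref{t:series}. For $Q = [a,b,c] \in \F_\ell^3$ with $D(Q) = r^2$, put
\[
w_r(Q) = (-b+r : 2a) = (2c : -b-r) \in \PP^1(k).
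\]
At least one of the two pairs is nonzero, and they agree when both are nonzero.

\begin{definition}
Let $\phi_r\colon \F_\ell^3 \to \F_p$ be given by $\phi_r(Q) = \mu(w_r(Q))$ if $D(Q) = r^2$, and $\phi_r(Q) = 0$ otherwise. Put $c_r(D) = c(D,\phi_r) \in \F_p$.
\end{definition}

The involution $[a,b,c] \mapsto [c,-b,a]$ replaces $w_r$ by $-1/w_r$, so
\begin{equation}\label{e:odd}
\phi_r(c,-b,a) = -\phi_r(a,b,c).
\end{equation}
For any function $\phi$ on $\Z^3$ with this symmetry and any $D>0$, equation (\ref{e:coeff}) becomes
\begin{equation}\label{e:half}
c(D,\phi) = 2\sum_{Q \in R(D)}\phi(Q) + 2\sum_{b^2 = D}\sigma\big(\phi(\cdot,b,0)\big).
\end{equation}

\subsection{Evaluation of the coefficients}

\begin{proof}[Proof of Theorem~\ref{t:series}]
The modular form is $\Theta(\tilde\phi_r)$, where $\tilde\phi_r$ is an integer valued lift of $\phi_r$ with the same support. In both parts we use the following consequence of (\ref{e:step}) and (\ref{e:munu}). If $\mathbf x_0, \dotsc, \mathbf x_j$ are nonzero vectors $\mathbf x_i = (x_i,y_i)$ in $k^2$, each obtained from the previous one by one of the two substitutions in (\ref{e:succ}), then
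\begin{equation}\label{e:telescope}
\sum_{i=0}^{j}\mu(x_i/y_i) = 3\big(\nu^+(\mathbf x_0) - \nu^-(\mathbf x_j)\big).
\end{equation}

We first prove (1). The homomorphism $\pi$ exists because $\ell \nmid 2n$. For $Q \in R(D)$, the point $w_r(Q)$ is the reduction under $\pi$ of $w(Q) \in \PP^1(K)$. Consider a cycle $Q_0, \dotsc, Q_j$ in $R(D)$. For some $d \mid n$, it is $n/d$ times a cycle of primitive forms of discriminant $\Delta d^2$. Represent $w(Q_0)$ by a vector in $K^2$ that is integral at $\ker\pi$ and has nonzero reduction $\mathbf x_0$. Following the cycle gives vectors $\mathbf x_1, \dotsc, \mathbf x_{j+1}$ with $\mathbf x_{j+1} = \pi(\epsilon_{\Delta d^2})^{-1}\mathbf x_0$. Since $\nu^-(\mathbf x_j) = \nu^+(\mathbf x_{j+1})$, equations (\ref{e:homog}) and (\ref{e:telescope}) show that
\[
\sum_{i=0}^j\phi_r(Q_i) = 3\log\pi(\epsilon_{\Delta d^2}).
\]
For each $d$ there are $h^+(\Delta d^2)$ such cycles. The second sum in (\ref{e:half}) is empty, so by (\ref{e:orders}) we have
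\[
c_r(D) = 6\sum_{d \mid n}h^+(\Delta d^2)\log\pi(\epsilon_{\Delta d^2}) = 12\,h\log\pi(\epsilon)\sum_{d \mid n}\psi_\Delta(d).
\]

We turn to (2). Let $g(t) = \log(t/n)$ for $t \in \F_\ell$, and put $P = \sum_{a=1}^{n-1}g(a)$. For $Q \in R(n^2)$ the root $w(Q)$ is rational and reduces to $w_r(Q)$. The Euclidean algorithm terminates, so $R(n^2)$ is a disjoint union of chains. Each begins with a form satisfying $a - b + c = 0$, that is, with
\[
[a,\ 2a-n,\ a-n], \qquad 0<a<n.
\]
The positive root of this form is represented by $(n-a,\ a)$. This vector is primitive, so the chain ends at the vector $(1,1)$, and $\nu^-(1,1) = 0$. By (\ref{e:telescope}) and (\ref{e:homog})--(\ref{e:affine}), the sum of $\phi_r$ over the chain is
\[
3\nu^+(n-a,\ a) = 3\nu^-(a,n) = 3\log n + g(a) + g(n-a).
\]
Therefore
\begin{equation}\label{e:interior}
\sum_{Q \in R(n^2)}\phi_r(Q) = 3(n-1)\log n + 2P.
\end{equation}

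It remains to calculate the contribution of the constant terms. We have $\phi_r(a,n,0) = \mu(0) = 0$ and
\[
\phi_r(a,-n,0) = \mu(n/a) = \mu(a/n) = g(a+n) - g(a-n).
\]
The difference $B_1(t/\ell) - B_1((t-1)/\ell)$ equals $1/\ell - 1/2$ for $t \equiv 0, 1 \pmod\ell$, and equals $1/\ell$ otherwise. Also $\sum_{t \in \F_\ell}g(t) = \log(-1) = 0$. Hence for every integer $j$,
\[
\sigma\big(g(\cdot + j + 1) - g(\cdot + j)\big) = -\tfrac12\big(g(j) + g(j+1)\big).
\]
We sum over $-n \le j < n$. Since $g$ is even and $g(0) = g(n) = 0$, we find that $\sigma(\phi_r(\cdot,-n,0)) = -2P$. Combining this with (\ref{e:half}) and (\ref{e:interior}) gives $c_r(n^2) = 6(n-1)\log n$.
\end{proof}

\begin{remark}
For example, $R(5)$ consists of the two forms $[1,\pm1,-1]$. Their positive roots are $w = \epsilon^{\mp1}$ with $\epsilon = (1+\sqrt5)/2$, and in both cases $(w+1)/(w-1)$ equals $\epsilon^3$ up to sign. Thus $c_r(5) = 12\log\pi(\epsilon)$ when $r^2 = 5$.
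\end{remark}

\subsection{Non-vanishing away from the squares}\label{s:nonvanishing}

For any splitting condition $f$ we have
\begin{equation}\label{e:sifted}
\Theta(f\phi_r) = \sum_D f(D)\,c_r(D)\,\ee(Dz).
\end{equation}

\begin{theorem}\label{t:seed}
Let $\Sigma$ be a finite set of primes not containing $\ell$, and let $f$ be the splitting condition with $s_u = 1$ for all $u \in \Sigma$.
\begin{itemize}
\item[(1)] Let $\eta = 1$ and let $v$ be as in Theorem~\ref{t:inert}. Let $f'$ be obtained from $f$ by adding the prime $v$ with $s_v = -1$. Then $\Theta(f'\phi_1) \neq 0$.
\item[(2)] Let $\eta = -1$. Then $\Theta(f\phi_r) \neq 0$ for some $r$.
\end{itemize}
\end{theorem}

\begin{proof}
We begin with (1). Fix a non-square $t \in \F_v$, and let $g$ be the characteristic function of $\{Q \in \F_v^3 \colon D(Q) = t\}$. Suppose that $\Theta(f'\phi_1) = 0$. Then $\Theta(f\phi_1g) = 0$, as this series consists of some of the terms of $\Theta(f'\phi_1)$. We have $(f\phi_1)^{(v)} = f\phi_v$, so Corollary~\ref{c:fourier} gives
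\begin{equation}\label{e:vanish}
\Theta(f\phi_v\hat g) = 0.
\end{equation}

We calculate the coefficient of index $v^2$. This requires $\hat g(Q')$ only when $D(Q') = 0$ in $\F_v$. The equation $b^2 - 4ac = t$ has $v$ solutions $(b,c)$ for each $a \neq 0$ and none for $a = 0$. Thus $\hat g(0) = v^2 - v$. The function $\hat g$ is invariant under $\SL_2(\F_v)$, and a nonzero form of discriminant $0$ is equivalent to $[0,0,c']$ with $c' \neq 0$. For such a form,
\[
\hat g(0,0,c') = v\sum_{a \neq 0}\zeta^{4ac'} = -v.
\]
Hence on integral forms of discriminant $v^2$, the function $\hat g$ equals $-v$ plus $v^2$ times the characteristic function of $v\Z^3$. Now $\phi_v(vQ) = \phi_1(Q)$ and $f(v^2) = 1$. By (\ref{e:scale}) and Theorem~\ref{t:series}(2),
\[
c(v^2, f\phi_v\hat g) = -v\,c_v(v^2) + v^2c_1(1) = -6v(v-1)\log v.
\]
This is nonzero in $\F_p$ by the assumptions on $v$, contradicting (\ref{e:vanish}).

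For (2) we apply Corollary~\ref{c:fourier} at the prime $\ell$, with $\phi = f$ and $g = \phi_r$. Now $\zeta$ is a primitive $\ell$th root of unity in $\overline\F_p$. Since $f^{(\ell)} = f$ and $f(1) = 1$, it suffices to find $r$ with $c(1,\hat\phi_r) \neq 0$. The involution $[a,b,c] \mapsto [c,-b,a]$ preserves $B$, so $\hat\phi_r$ inherits the symmetry (\ref{e:odd}). The set $R(1)$ is empty, and so only constant terms contribute to (\ref{e:half}):
\begin{equation}\label{e:constants}
c(1,\hat\phi_r) = 2\sum_{b' = \pm1}\sigma\big(\hat\phi_r(\cdot,b',0)\big).
\end{equation}

For $b \in \F_\ell$ put $\kappa(b) = \log(b+r)$. Recall that $\log$ vanishes on $\F_\ell^*$. As $(r+b)(r-b) \in \F_\ell^*$, the function $\kappa$ is odd. Let
\[
\tau(r) = \sum_{b \in \F_\ell}\kappa(b)\,\zeta^{-2b}.
\]
Since $r^2$ is not a square in $\F_\ell$, the forms of discriminant $r^2$ over $\F_\ell$ are parametrized by the pairs $(b,c)$ with $c \neq 0$. For such a form,
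\[
\phi_r(Q) = \mu\left(\frac{-b-r}{2c}\right) = \kappa(b-2c) - \kappa(b+2c).
\]
For $b' = \pm1$ we have $\sum_b\kappa(b)\zeta^{-2bb'} = b'\tau(r)$, and hence
\begin{align*}
\hat\phi_r(a',b',0) &= \sum_{c \neq 0}\zeta^{4a'c}\sum_b\big(\kappa(b-2c) - \kappa(b+2c)\big)\zeta^{-2bb'}\\
&= \tau(r)\sum_{c \in \F_\ell}\zeta^{4a'c}\big(\zeta^{-4c} - \zeta^{4c}\big).
\end{align*}
This equals $\pm\ell\tau(r)$ if $a' \equiv \pm1 \pmod\ell$, and equals $0$ otherwise. By (\ref{e:sigma}), each of the two terms in the sum (\ref{e:constants}) is $-2\ell B_1(1/\ell)\tau(r) = (\ell-2)\tau(r)$. As $\ell \equiv -1 \pmod p$, we obtain
\[
c(1,\hat\phi_r) = -12\,\tau(r).
\]

Finally we vary $r$. For $s \in \F_\ell^*$ we have $\log(sb+sr) = \kappa(b)$, so
\[
\tau(sr) = \sum_b\kappa(b)\,\zeta^{-2sb}.
\]
If this vanished for every $s \neq 0$, then $\kappa$ would be constant by Fourier inversion, which is valid because $\ell \neq p$. Being odd, $\kappa$ would be zero. But $\F_\ell^*$ and the elements $b+r$ generate $k^*$, and $\log$ is not zero. Hence $\tau(sr) \neq 0$ for some $s$, which proves (2).
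\end{proof}

\section{Counting fields}\label{s:count}

\begin{theorem}\label{t:count}
Let $f$ be a splitting condition. Suppose that $\eta = -1$, or that one of the signs $s_u$ is $-1$. If $\Theta(f\phi_r) \neq 0$ for some $r$, then
\[
\#\{\Delta \in \cD(\ell,p) \colon \Delta < X,\ f(\Delta) = 1\} \gg \frac{\sqrt X}{\log X}.
\]
\end{theorem}

The proof rests on the following lemma, which isolates the argument of \cite{ko}.

\begin{lemma}\label{l:sturm}
Let $\phi\colon \Z^3 \to \F_p$ be tame, and write $\Theta(\phi) = \sum a(n)\ee(nz)$. There is a constant $C \ge 2$ with the following property. Let $q > C$ be prime and let $\lambda \in \F_p$. Suppose that
\begin{itemize}
\item $a(q^2m) = \lambda a(m)$ for $0 \le m \le C$;
\item $a(qn) = 0$ for all $n \le Cq$ prime to $q$.
\end{itemize}
Then $a(q^2m) = \lambda a(m)$ for all $m$.
\end{lemma}

\begin{proof}
Lift $\lambda$ to an integer, and lift $\Theta(\phi)$ to a form $F = \sum\tilde a(n)\ee(nz)$ of weight $3/2$ on $\Gamma_1(N)$. After multiplying by an integer congruent to $1$ modulo $p$, we may assume that the $\tilde a(n)$ are integers. Let $C = [\SL_2(\Z):\Gamma_1(N)]$. Then $C \ge N$, so $q \nmid N$. By \cite[Propositions~1.3 and~1.5]{shimura}, the series
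\[
F|U_q = \sum\tilde a(qn)\ee(nz), \qquad F|V_q = \sum\tilde a(n)\ee(qnz)
\]
are both modular of weight $3/2$ on $\Gamma_1(N) \cap \Gamma_0(q)$ with the character $\leg{4q}{\cdot}$. Put $H = F|U_q - \lambda F|V_q$. Then $H^4$ has weight $6$ on this group, whose index is $C(q+1)$.

Sturm's theorem \cite{sturm} states that a form of weight $w$ with integer coefficients on a congruence subgroup of index $i$ vanishes modulo $p$ if its order of vanishing modulo $p$ exceeds $wi/12$. Our assumptions say that the order of $H$ modulo $p$ exceeds $Cq$. Since $4Cq > C(q+1)/2$, we have $H^4 \equiv 0$, and hence $H \equiv 0 \pmod p$. The coefficient of index $qm$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:count}]
Let $\Sigma$ be the set of primes defining $f$, and write $a(D) = f(D)c_r(D)$. If $\eta = -1$ then no square is congruent to $r^2$ modulo $\ell$, and otherwise $f$ vanishes on squares. Thus $a(D) = 0$ when $D$ is a square, including $D=0$. If $a(D) \neq 0$, then by Theorem~\ref{t:series}(1) and Lemma~\ref{l:cft} we have $D = \Delta n^2$ with $\Delta \in \cD(\ell,p)$ and $f(\Delta) = 1$. In this case we say that $\Delta$ \emph{occurs}.

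Let $q \notin \Sigma$ be a prime with $q \equiv 1 \pmod\ell$, let $m>0$ be prime to $q$, and put $\chi = \leg{m}{q}$. We claim that
\begin{equation}\label{e:recursion}
a(q^2m) = (q+1-\chi)\,a(m), \qquad a(q^4m) = \big(1 + (q+1)(q-\chi)\big)\,a(m).
\end{equation}
Indeed, multiplication by $q^2$ preserves the class of $m$ modulo $4\ell$, the value $f(m)$, and the property of being a square. So either all three coefficients vanish, or Theorem~\ref{t:series}(1) applies to all three. In the latter case $\pi$ is the same for each, because $q \equiv 1 \pmod\ell$. The claim follows since $n \mapsto \sum_{d \mid n}\psi_\Delta(d)$ is multiplicative.

We first show that infinitely many $\Delta$ occur. Suppose that only $\Delta_1, \dotsc, \Delta_j$ do, and choose $D_1 = \Delta_1n_1^2$ with $a(D_1) \neq 0$. For each $i > 1$, choose a prime $u \notin \Sigma$ with $u \nmid \ell D_1\Delta_i$ and $\leg{\Delta_i}{u} \neq \leg{\Delta_1}{u}$, and add it to the splitting condition with the sign $\leg{\Delta_1}{u}$. For the new condition we still have $a(D_1) \neq 0$, and only $\Delta_1$ occurs. Let $C$ be the constant of Lemma~\ref{l:sturm} for the new series. Choose a prime $q > C$, outside the enlarged set $\Sigma$ and prime to $D_1$, such that
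\[
q \equiv 1 \pmod\ell, \qquad \leg{\Delta_1}{q} = -1, \qquad q \not\equiv -1 \pmod p.
\]
Such a prime exists by Dirichlet's theorem. Indeed $\ell \nmid p\Delta_1$, half of the invertible classes modulo $p\Delta_1$ satisfy the second condition, and the third excludes a proportion $1/(p-1) \le 1/4$ of them.

By (\ref{e:recursion}), the first assumption of Lemma~\ref{l:sturm} holds with $\lambda = q+2$. The second holds because $q \nmid \Delta_1$. The lemma gives $a(q^4D_1) = (q+2)a(q^2D_1)$. By (\ref{e:recursion}) this means that
\[
1 + (q+1)^2 \equiv (q+2)^2 \pmod p,
\]
that is, $2(q+1) \equiv 0 \pmod p$. This contradicts the choice of $q$.

We now return to the original $f$, and let $C$ be the constant of Lemma~\ref{l:sturm} for $\Theta(f\phi_r)$. Since infinitely many discriminants occur, there is a $D_0 = \Delta_0n_0^2$ with $a(D_0) \neq 0$ such that $\Delta_0$ has a prime factor $u_0 > \max(C,\ell)$. Let $\cP$ be the set of primes $q > C$, outside $\Sigma$ and prime to $D_0$, such that
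\begin{itemize}
\item $q \equiv 1$ modulo $8\ell$, modulo each prime $u \le C$, and modulo each prime $u \mid \Delta_0$ other than $u_0$;
\item $q$ is not a square modulo $u_0$.
\end{itemize}
The set $\cP$ has positive density in the primes. By quadratic reciprocity, each $q \in \cP$ satisfies $\leg{m}{q} = 1$ for $1 \le m \le C$ and $\leg{D_0}{q} = -1$. Hence (\ref{e:recursion}) gives
\[
a(q^2m) = q\,a(m) \quad (0 \le m \le C), \qquad a(q^2D_0) = (q+2)\,a(D_0) \neq q\,a(D_0).
\]
By Lemma~\ref{l:sturm} with $\lambda = q$, there is an $n \le Cq$ prime to $q$ with $a(qn) \neq 0$. The corresponding fundamental discriminant $\Delta(q)$ occurs, is divisible by $q$, and satisfies $\Delta(q) \le Cq^2$.

The map $q \mapsto \Delta(q)$ is at most two-to-one. For if $q_1 < q_2 < q_3$ had the same image $\Delta$, then $q_1^3 < \Delta \le Cq_1^2$, whereas $q_1 > C$. The primes $q \in \cP$ with $q < \sqrt{X/C}$ therefore give $\gg \sqrt X/\log X$ distinct discriminants less than $X$.
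\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:main} and~\ref{t:inert}]
Theorem~\ref{t:inert} follows from Theorem~\ref{t:seed}(1) and Theorem~\ref{t:count}. It implies Theorem~\ref{t:main} for $\eta = 1$, on taking $v$ to be a large prime that is congruent to $2$ modulo $p$ and is a primitive root modulo $\ell$. For $\eta = -1$, Theorem~\ref{t:main} follows from Theorem~\ref{t:seed}(2) and Theorem~\ref{t:count}.
\end{proof}

\end{document}
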